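\documentstyle[preprint,aps]{revtex}
\def\Sym{{\rm Sym}\,}
\def\Li{{\rm Li}_2}
\def\tr{{\rm tr}\,}

\begin{document}
\title{Neutrino Majorana Masses in the Zee Model at Two Loops and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We evaluate in closed form the two-loop term, estimated by Chang and Zee, that
fills in the diagonal of the Zee--Wolfenstein neutrino mass matrix. We then
find the flavor structure of this matrix to all loop orders. At leading order
in the charged lepton masses no further structure ever appears, and two sum
rules follow which conflict with present oscillation data whatever the size of
the loop coefficients. In the general Zee model we compute the complete
two-loop mass for massless charged leptons. It can exceed the one-loop mass,
and it allows Yukawa textures which are excluded at one loop to fit the data.
\end{abstract}

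\bigskip

After the measurements of JUNO\cite{juno}, the solar oscillation parameters
are known at the percent level\cite{nufit}. It is a good time to ask how much
of what we believe about the simplest radiative model of neutrino mass, that
of Zee\cite{zee}, depends on stopping at one loop. In Wolfenstein's
version\cite{wolf} the one-loop matrix has a vanishing diagonal. Chang and
Zee\cite{cz} found that two loops add a term $\gamma f[m^2,f^*]f$ with nonzero
diagonal entries, and gave the order of magnitude of $\gamma$. The one-loop
texture was later excluded\cite{koide,foy,he}, and Koide\cite{koide} used
their estimate to argue that the correction is negligible near bimaximal
mixing. The version with general Yukawa couplings remains viable. It is fitted
with the one-loop formula\cite{hm,scan,alida}, to which one-loop matching and
running have recently been added\cite{sv}.

In this paper we calculate $\gamma$, and we replace the two-loop texture by one
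valid to all orders. This lets us exclude the Wolfenstein version without
assuming that $\gamma$ is small. We also show that in the general model the
one-loop formula need not give the leading term. To our knowledge these results
are new. We first recall the model and fix our conventions.

\bigskip

The $\{h\phi_1\phi_2\}$ model contains two Higgs doublets and a charged singlet
$h^+$. We combine the doublets into $\phi$, with $\langle\phi^0\rangle=v=174$
GeV, and $\Phi=(H^+,\Phi^0)$, whose exact vacuum expectation value is zero. In
terms of left-handed two-component fields,
\begin{equation}
-{\cal L}=f_{ab}\,\nu_a l_b h^+ +l^c_a(m_{ab}+Y_{ab}\Phi^{0*})l_b
+Y_{ab}\,l^c_a\nu_bH^- +\dots+H.c. \label{lag}
\end{equation}
Here $m={\rm diag}(m_e,m_\mu,m_\tau)$, and the dots stand for the couplings of
$\phi$, which are proportional to $m$. Our $f$ is twice that of Ref.\cite{cz}.
Wolfenstein's version is the case $Y=\zeta m$, with $\zeta$ a number. Since $f$
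is antisymmetric we may write $f_{ab}=\varepsilon_{abc}u_c$, so that
\begin{equation}
fu=0,\qquad f^\dagger f=|u|^2-uu^\dagger,\qquad ff^\dagger f=|u|^2f .
\label{ff}
\end{equation}
The terms of the scalar potential that we shall need are
\begin{equation}
M_{12}\,h^-(H^+\phi^0-\phi^+\Phi^0)
+(\lambda_6\,\phi^\dagger\phi+\lambda_7\,\Phi^\dagger\Phi
+\lambda_{10}\,h^+h^-)\,\Phi^\dagger\phi+H.c., \label{pot}
\end{equation}
with $M_{12}$ real. The charged mass eigenstates $S_{1,2}^+$, of masses
$M_{1,2}$, are defined by $h^+=\sum a_iS_i^+$ and $H^+=\sum b_iS_i^+$, where
$a=(\cos\varphi,\sin\varphi)$ and $b=(-\sin\varphi,\cos\varphi)$. In Euclidean
space
\begin{equation}
G(k^2)\equiv\langle h^+h^-\rangle=\sum_i{a_i^2\over k^2+M_i^2},\qquad
D(k^2)\equiv\langle h^+H^-\rangle={-M_{12}v\over(k^2+M_1^2)(k^2+M_2^2)} .
\end{equation}
We work in an $R_\xi$ gauge, where these fields mix with neither the $W$ nor
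the Goldstone boson.

Write (\ref{lag}) as ${1\over2}\chi^T{\cal M}\chi+H.c.$, where $\chi$ collects
all the leptons and ${\cal M}$ depends on the scalar fields. A lepton line with
$2n$ massless propagators contributes to the mass matrix
\begin{equation}
(-1)^n\left\langle{\cal M}\,{\not\!p_1\over p_1^2}\,{\cal M}^*\,
{\not\!p_2\over p_2^2}\,{\cal M}\cdots{\cal M}\right\rangle . \label{rule}
\end{equation}
We use the abbreviations $\Sym W=W+W^T$ and
$\int_k=16\pi^2\int d^4k/(2\pi)^4$. The sequence of insertions $(f,m,Y)$ gives
the familiar one-loop result
\begin{equation}
m_\nu^{(1)}=\kappa\,\Sym(fmY),\qquad
\kappa=-{1\over16\pi^2}\int_k{D(k^2)\over k^2}
={\sin2\varphi\over32\pi^2}\ln r,\qquad r={M_2^2\over M_1^2}. \label{one}
\end{equation}

\bigskip

We now turn to the two-loop graphs with three $f$ vertices on the open lepton
line. An irreducible two-loop graph has at most four interaction vertices on
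this line. If it has four, they are joined in pairs by tree propagators. If it
has three, they are joined by one cubic vertex. The three $f$ vertices emit
$h^+$, $h^+$ and $h^-$, which cannot meet at a cubic vertex because of charge
conservation. There must therefore be a fourth vertex, and it must emit $H^-$.
One mass insertion completes the line.

Up to transposition the possible sequences are $(f,f^\dagger,f,m,Y)$ and
$(f,m,Y,f^\dagger,f)$. By (\ref{ff}) the first only rescales (\ref{one}), as do
closed lepton loops. The reducible graphs need more care, because the wave
function factor $Z=1+zf^\dagger f$, common to $\nu$ and $l$, also changes the
charged lepton basis. In terms of the normalized couplings the bare ones are
$mZ^{1/2}$ and $YZ^{1/2}$. The one-loop flavor factor thus becomes
$(Z^T)^{-1/2}fZ^{1/2}\,mY$, which by (\ref{ff}) is just $fmY$. The reducible
graphs therefore drop out.

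What remains is the second sequence, with the first $f$ joined to $f^\dagger$
and $Y$ joined to the last $f$. The lepton momenta are $k,k,k+q,q$, and
(\ref{rule}) gives the finite expression
\begin{equation}
m_\nu^{(2)}={\Sym(fmYf^\dagger f)\over(16\pi^2)^2}
\int_k\int_q{G(k^2)D(q^2)\over k^2q^2}\,{(k+q)\cdot q\over(k+q)^2}
\equiv-{\kappa J\over16\pi^2}\,\Sym(fmYf^\dagger f). \label{cross}
\end{equation}
In four dimensions the angular average of $1/(k+q)^2$ is $1/\max(k^2,q^2)$.
The last factor of the integrand therefore averages to $1-k^2/2q^2$ for
$k^2<q^2$, and to $q^2/2k^2$ for $k^2>q^2$. Integrating over $k^2$ against
$1/(k^2+M_i^2)$ gives $g(q^2/M_i^2)$, where
\begin{equation}
g(t)=\left(1+{1\over2t}\right)\ln(1+t)+{t\over2}\ln\left(1+{1\over t}\right)
-{1\over2}.
\end{equation}
Hence
\begin{equation}
J=\cos^2\varphi\,F(r)+\sin^2\varphi\,F(1/r),\qquad
F(r)={1\over\ln r}\int_0^\infty dt\,g(t)
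\left({1\over t+1}-{1\over t+r}\right). \label{J}
\end{equation}
The term $\ln(1+t)$ integrates to $-\Li(1-r)$, as one checks by differentiating
with respect to $r$. The term $\ln(1+t)/2t$ reduces to it by partial fractions,
and the term ${t\over2}\ln(1+1/t)$ reduces to the preceding one under
$t\to1/t$. We obtain
\begin{equation}
F(r)\ln r=-\Li(1-r)-{\ln r\over2}
+{r\over2}\left[{\pi^2\over6}-\Li\left(1-{1\over r}\right)\right]
-{1\over2r}\left[{\pi^2\over6}-\Li(1-r)\right]. \label{F}
\end{equation}
In particular $F(1)=\pi^2/6-1/2\simeq1.145$ and $F(r)-F(1/r)={1\over2}\ln r$.
Also, $F$ is an average of the positive increasing function $g$, with a weight
that moves to larger $t$ as $r$ grows. So $F$ is increasing, and
\begin{equation}
0<J\le{\pi^2\over6}-{1\over2}+{1\over2}|\ln r| . \label{Jbound}
\end{equation}

For $Y=\zeta m$, let us write $x=m^\dagger m$. Then (\ref{one}) and
(\ref{cross}) add up to
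\begin{equation}
M=c_0\,[f,x]+\gamma\,f[x,f^*]f, \label{two}
\end{equation}
where, each to its leading order,
\begin{equation}
c_0=\kappa\zeta,\qquad \gamma={J\over16\pi^2}\,c_0 . \label{gamma}
\end{equation}
This confirms the structure found in Ref.\cite{cz} and supplies its
coefficient, including the sign.

\bigskip

One might expect each further loop to bring new flavor structures. We now show
that at leading order in $x$ this never happens. The argument is of the spurion
type familiar from minimal flavor violation\cite{mfv}. It applies to any theory
with flavor-universal gauge interactions in which the only other couplings of
the leptons are $\psi\psi$ couplings proportional to a single antisymmetric
$f$, and $l^c\psi$ couplings proportional to $m$. Here $\psi$ is the lepton
doublet. The scalar potential and the quark couplings are arbitrary.

By $m_\nu$ we mean the $\overline{\rm MS}$ mass matrix of the low energy theory
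obtained by integrating out the heavy bosons. At each loop order this is a
power series in $m$. Let $(a,b,c)$ be a cyclic permutation of $(e,\mu,\tau)$,
and define the vector $w=fxu$, that is, $w_a=u_bu_c(x_b-x_c)$. We claim that to
all orders
\begin{eqnarray}
(m_\nu)_{aa}&=&2\beta(x_a)\,u_a^*w_a ,\nonumber\\
(m_\nu)_{ab}&=&\alpha(x_c)\,u_c(x_b-x_a)+\beta(x_a)\,u_a^*w_b
+\beta(x_b)\,u_b^*w_a . \label{all}
\end{eqnarray}
Here $\alpha$ and $\beta$ are polynomials of degree at most two, whose
coefficients are flavor singlets.

To prove this, follow the open lepton line through any graph. The vertices $f$
and $f^\dagger$ alternate, and each passage through $l^c$ gives a factor $x$.
Closed lepton loops give singlets. So $m_\nu$ is a combination of symmetrized
words
\begin{equation}
x^{k_0}f\,x^{k_1}f^\dagger\,x^{k_2}f\cdots f\,x^{k_n} . \label{word}
\end{equation}
Counterterms, field normalizations and the replacement of the bare $x$ by the
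physical one merely substitute words into words. We may therefore take $x$ to
be the physical diagonal matrix. For any diagonal $X$ one checks entry by entry
that
\begin{equation}
fXf^\dagger=|u|^2(\tr X-X)-u^\dagger Xu+Xu^*u^T+u^*u^TX-(\tr X)\,u^*u^T .
\end{equation}
We apply this to each pair $f,f^\dagger$ in (\ref{word}) and note that
$u^Tx^ku^*$ is a singlet. Every word is thereby reduced to a combination of
$x^ifx^k$ and $x^iu^*(u^Tx^jfx^k)$.

Next we use the fact that a symmetric polynomial in two of the $x_a$ is a
polynomial in the third, with coefficients made of $\tr x$ and $\tr x^2$. The
first kind of word gives
$\Sym(x^ifx^k)_{ab}=u_c(x_a^ix_b^k-x_b^ix_a^k)$. This is $u_c(x_b-x_a)$ times a
symmetric polynomial in $x_a,x_b$, and so is of the $\alpha$ type. In the
second kind, $(u^Tx^jfx^k)_a=-u_bu_c(x_b^j-x_c^j)x_a^k$ is $w_a$ times a
polynomial in $x_a$. Such a word therefore has entries $q_au_a^*\,p_bw_b$,
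where $p_a=p(x_a)$ and $q_a=q(x_a)$ are polynomials. We symmetrize it and
subtract the $\beta$ term of (\ref{all}) with $\beta=pq$. The diagonal entries
cancel, and the $ab$ entry is
\begin{equation}
(p_a-p_b)(q_bu_b^*w_a-q_au_a^*w_b)
=(p_a-p_b)\,u_c\;u^\dagger q(x)(x-x_c)u ,
\end{equation}
which is again of the $\alpha$ type. Finally, the Cayley--Hamilton theorem
reduces $\alpha$ and $\beta$ to quadratics. This proves (\ref{all}).

A word of degree $d$ in $x$ contributes to $\alpha$ and $\beta$ at degree
$d-1$, and a word of degree zero drops out. At leading order in $x$, then,
$\alpha$ and $\beta$ are constants. On the other hand (\ref{ff}) gives
\begin{equation}
f[x,f^*]f=u^*w^T+wu^\dagger-|u|^2[f,x].
\end{equation}
Thus {\it at leading order in the charged lepton masses the form (\ref{two})
holds to all loop orders}, with $\beta=\gamma$ and
$\alpha=c_1\equiv c_0-\gamma|u|^2$. Higher loops change only the two complex
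numbers $c_0$ and $\gamma$.

Felkl, Herrero-Garc\'\i a and Schmidt\cite{felkl} derived the condition
$u^Tm_\nu u=0$ by assuming that the dominant graphs have an $f$ vertex on an
external neutrino. In the present class of theories we can drop that
assumption. Since $u^Tw=0$, Eq.(\ref{all}) gives
\begin{equation}
u^Tm_\nu u=2\alpha_2\,u_eu_\mu u_\tau\,(x_\mu-x_e)(x_\tau-x_e)(x_\tau-x_\mu),
\end{equation}
where $\alpha_2$ is the quadratic coefficient of $\alpha$. No graph violates
their condition before order $m^6$.

\bigskip

Let us see whether (\ref{two}) can fit the data if $c_0$ and $\gamma$ are
arbitrary complex numbers. This covers large $f$, large logarithms in
(\ref{Jbound}), and extended scalar sectors in which the one-loop term is
suppressed. We rephase the leptons to make $u$ real. The diagonal entries
$2\gamma u_aw_a$ then obey
\begin{equation}
M_{ee}:M_{\mu\mu}:M_{\tau\tau}=(1-\epsilon):-1:\epsilon,\qquad
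\epsilon={m_\mu^2-m_e^2\over m_\tau^2-m_e^2}<0.0036 . \label{diag}
\end{equation}
This is the hierarchy noted in Ref.\cite{cz}, with the $ee$ and $\mu\mu$
entries opposite in sign.

The matrix $N=[f,x]$ is real, symmetric and traceless, and $Nu=w$ is orthogonal
to $u$. In a real orthonormal basis whose first vector is $u/|u|$ we have
\begin{equation}
N=\left(\begin{array}{cc}0&\omega^T\\ \omega&N_\perp\end{array}\right),\qquad
M=\left(\begin{array}{cc}0&c_0\,\omega^T\\ c_0\,\omega&c_1N_\perp
\end{array}\right), \label{block}
\end{equation}
with $|\omega|=|w|/|u|$ and $\tr N_\perp=0$. An overall phase makes $c_1$ real,
and a phase of the first basis vector then makes $c_0$ real. So $M$ has the
same singular values as a real traceless symmetric matrix, and the largest of
them satisfies
\begin{equation}
2m_{\max}=m_1+m_2+m_3 . \label{sum}
\end{equation}
This relation is well known for the one-loop matrix\cite{zerosum}. We see that
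it survives all loops, even in the presence of CP violation.

Eq.(\ref{block}) also gives $|c_0||\omega|\le m_{\max}$, while $u\perp w$ gives
$2|u_aw_a|\le|u||w|$. With (\ref{gamma}) we get
$|M_{aa}|\le J|u|^2m_{\max}/16\pi^2$. This bounds the two-loop contribution of
light neutrino exchange to neutrinoless double beta decay for any pattern of
the $f_{ab}$.

To allow for higher powers of $x$, we write $m_\nu=M+\delta M$ and assume that
the operator norm satisfies
\begin{equation}
\|\delta M\|\le0.005\,m_{\max}. \label{eta}
\end{equation}
One might worry that a hierarchy in $f$ lets terms in $m_\tau^4$ compete with
those in $m_\mu^2$. Eq.(\ref{all}) shows that it does not. If $\alpha(x_a)$ and
$\beta(x_a)$ depart from constants by at most $\delta\alpha$ and $\delta\beta$,
then in the Frobenius norm
\begin{equation}
{\|\delta M\|_F\over\|M\|_F}\le
{\delta\alpha+2|u|^2\delta\beta\over\min(|c_0|,|c_1|)}
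\end{equation}
for every $u$. By power counting, the right side is of order
$m_\tau^2/M_{1,2}^2$ or $y_\tau^2/16\pi^2$, up to logarithms, where $y_\tau$ is
the largest coupling of the $\tau$ to a doublet. We therefore expect
(\ref{eta}) to hold unless $y_\tau$ is of order one or $c_0$ or $c_1$ is tuned
close to zero.

Each singular value moves by at most $\|\delta M\|$. Hence (\ref{diag}),
(\ref{sum}) and (\ref{eta}) imply
\begin{equation}
|2m_{\max}-m_1-m_2-m_3|\le0.015\,m_{\max},\qquad
\Big|\sum_im_iU_{\tau i}^2\Big|\le0.0087\,m_{\max}. \label{rules}
\end{equation}
Let $\tau_i=|U_{\tau i}|^2$. We use the $3\sigma$ ranges of NuFIT
7.0\cite{nufit} (Table 2, variant ATM-IC23). For both orderings these give
$R=\Delta m^2_{21}/|\Delta m^2_{3\ell}|<0.0312$.

Take the normal ordering first. If $m_2/m_3\ge0.53$, then
$m_1/m_3\ge(0.53^2-R)^{1/2}>0.499$, which violates the first of (\ref{rules}).
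So $m_2/m_3<0.53$. The second of (\ref{rules}) requires
$m_3\tau_3-m_2(1-\tau_3)\le0.0087\,m_3$, and therefore $\tau_3<0.353$. The
data, $\sin^2\theta_{23}\le0.581$ and $\sin^2\theta_{13}\le0.0240$, give
$\tau_3>0.408$.

In the inverted ordering $1-m_1/m_2\le1-\sqrt{1-R}<0.0158$, so the first of
(\ref{rules}) gives $m_3/m_2<0.0308$. The second, with $m_1<m_2$ and
$\tau_3<0.557$, gives
\begin{equation}
\tau_2-\tau_1\le{m_3\over m_2}\,\tau_3+0.0087<0.026 . \label{io}
\end{equation}
For $\delta M=0$ the bound is $0.013$. (The near equality of $\tau_1$ and
$\tau_2$ also arises in the one-loop texture of Refs.\cite{he,hm}, where
$(m_\nu)_{\tau\tau}=0$.) In the standard parametrization
\begin{equation}
\tau_2-\tau_1=\cos2\theta_{12}\,(s_{23}^2-c_{23}^2s_{13}^2)
+\sin2\theta_{12}\sin2\theta_{23}\,s_{13}\cos\delta .
\end{equation}
The data give $s_{12}^2\le0.3208$, $s_{23}^2\ge0.443$, $s_{13}^2\le0.02405$ and
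$\cos\delta\ge-0.875$. So $\tau_2-\tau_1\ge0.1539-0.1267>0.027$ throughout the
allowed ranges, and at the best fit it equals $0.25$.

Thus {\it under (\ref{eta}), no values of $f$, $c_0$ and $\gamma$ place the
oscillation parameters within their $3\sigma$ ranges, in either ordering}. The
precision of JUNO is needed here. With the earlier ranges\cite{nufit6} the same
lower bound on $\tau_2-\tau_1$ is negative, and the argument is inconclusive.

\bigskip

For general $Y$ the situation is quite different. The one-loop mass (\ref{one})
needs a mass insertion to turn $l$ into $l^c$, but at two loops an emitted
$\Phi^0$ can do this instead. To isolate the effect we set $m=0$ and find all
the two-loop graphs.

A lepton line without $Y$ gives a multiple of $f$, which drops out on
symmetrization. Since $l^c$ now has no flavor coupling other than $Y$, the line
must contain $f$, $Y^\dagger$ and $Y$. A fourth vertex cannot be of the $f$ or
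$Y$ type, because further vertices of either type come in pairs. Nor can it be
a gauge vertex, which would have no partner. The only graph is therefore the
sequence $(fh^+,\,Y^\dagger\Phi^0,\,YH^-)$, with the three scalars meeting at a
cubic vertex. There are no subdivergences and no one-loop mass to renormalize.

Let $\sigma_n$ be the three physical neutral scalars, with masses $\mu_n$, and
write $\Phi^0=\sum R_n\sigma_n$. Let the cubic terms of the potential be
$g_{nij}\sigma_nS_i^-S_j^+$. Then (\ref{rule}) gives
\begin{equation}
m_\nu\big|_{m=0}=\tilde\kappa\,\Sym(fY^\dagger Y),\qquad
\tilde\kappa={1\over(16\pi^2)^2}\sum_{n,i,j}R_na_ib_j\,g_{nij}\,
T(M_i^2,M_j^2,\mu_n^2), \label{chiral}
\end{equation}
where
\begin{equation}
T(z_1,z_2,z_3)=\int_k\int_q
{k\cdot q\over k^2q^2(k^2+z_1)(q^2+z_2)[(k-q)^2+z_3]} .
\end{equation}
The overall divergence of $T$ does not depend on the masses. It multiplies
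$\sum R_na_ib_jg_{nij}$, which is the coefficient of $h^-H^+\Phi^{0*}$ in the
potential. Gauge invariance forbids this term, so $\tilde\kappa$ is finite.

We now use $2k\cdot q=k^2+q^2+z_3-[(k-q)^2+z_3]$ and partial fractions. Up to a
constant in $T$, which cancels in (\ref{chiral}),
\begin{eqnarray}
2z_1z_2T&=&(z_3-z_1-z_2)I(z_1,z_2,z_3)+(z_1-z_3)I(z_1,0,z_3)
+(z_2-z_3)I(0,z_2,z_3)\nonumber\\
&&+\,z_3I(0,0,z_3)-A(z_1)A(z_2). \label{T}
\end{eqnarray}
Here $A(z)=z(\ln z-1)$, and $I$ is the standard $\overline{\rm MS}$-subtracted
two-loop vacuum integral with three propagators. It is symmetric in its
arguments and is known in terms of dilogarithms\cite{fjj,martin}.

Adding (\ref{one}) and (\ref{chiral}) we have
\begin{equation}
m_\nu=\kappa\,\Sym\!\left[f\,(m+\tilde m\,Y^\dagger)\,Y\right],\qquad
\tilde m=\tilde\kappa/\kappa . \label{full}
\end{equation}
The two-loop terms omitted here contain at least one power of $m$.

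To see how large $\tilde m$ is, let $h$ and $\Phi$ have masses
$M_h,M_\Phi\gg v$. At order $v^2$ there are three contributions from
(\ref{pot}). The vertex $\lambda_7vH^+H^-\Phi^{0*}$ enters with $h$--$H$ mixing
on the line $k$. The vertex $\lambda_{10}vh^+h^-\Phi^{0*}$ enters with the same
mixing on the line $q$. The vertex $M_{12}h^-H^+\phi^0$ enters with the mixing
$\lambda_6v^2\phi^{0*}\Phi^{0*}$ on the line $p=k-q$. Their sum is
\begin{eqnarray}
\tilde\kappa&=&-{M_{12}v^2\over(16\pi^2)^2}\int_k\int_q
{k\cdot q\over k^2q^2(k^2+M_h^2)(q^2+M_\Phi^2)(p^2+M_\Phi^2)}\nonumber\\
&&\times\left[{\lambda_7\over k^2+M_\Phi^2}+{\lambda_{10}\over q^2+M_h^2}
+{\lambda_6\over p^2}\right].
\end{eqnarray}
When $M_h\gg M_\Phi$ this contains large logarithms, the leading ones being of
the kind generated by the running studied in Ref.\cite{sv}. The effect needs no
such hierarchy, however.

Take $M_h=M_\Phi$ as the unit of mass, so that $\kappa=M_{12}v/16\pi^2$. The
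$\lambda_6$ integral is $T(1,1,0)-T(1,1,1)$, and each of the other two is
$-\partial_1T(1,1,1)$. With $L=\ln z$ and $C={\rm Cl}_2(\pi/3)\simeq1.01494$,
the values we need are\cite{fjj,martin}
\begin{eqnarray}
I(0,0,z)&=&z\,(-L^2/2+2L-5/2-\pi^2/6),\nonumber\\
I(0,z,z)&=&z\,(-L^2+4L-5),\\
I(z,z,z)&=&z\,(-3L^2/2+6L-15/2+2\sqrt3\,C).\nonumber
\end{eqnarray}
By symmetry, $\partial_3I$ at equal masses is one third of $dI(z,z,z)/dz$.
Eq.(\ref{T}) then gives
\begin{eqnarray}
&&T(1,1,0)=2-\pi^2/6,\qquad T(z,z,z)=2-\sqrt3\,C-\pi^2/12-L,\nonumber\\
&&\partial_3T(1,1,1)=2C/\sqrt3-\pi^2/6 .
\end{eqnarray}
The second relation implies $2\partial_1T+\partial_3T=-1$ at $(1,1,1)$. We find
\begin{eqnarray}
\tilde m&=&-{v\over16\pi^2}\left[
\left({1\over2}+{C\over\sqrt3}-{\pi^2\over12}\right)(\lambda_7+\lambda_{10})
+\left(\sqrt3\,C-{\pi^2\over12}\right)\lambda_6\right]\nonumber\\
&\simeq&-\left[\,0.29\,(\lambda_7+\lambda_{10})+1.03\,\lambda_6\,\right]
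{\rm GeV}. \label{mt}
\end{eqnarray}

Note that $\tilde m$ does not fall as the scalars become heavy, and that it
survives in the alignment limit $\lambda_6=0$. Suppose $\lambda_7=1$ and
$\lambda_6=\lambda_{10}=0$. Then the two-loop term in (\ref{full}) overtakes
$m_e$ once $|Y_{eb}|>2\times10^{-3}$, and overtakes $m_\mu$ once
$|Y_{\mu b}|>0.4$. The couplings $\lambda_7$ and $\lambda_{10}$ do not enter the
tree-level scalar spectrum, so a one-loop fit gives no warning of this.

\bigskip

As an application, let $\Phi$ couple to only one right-handed lepton, of flavor
$d$, so that $Y_{ab}=\delta_{ad}\,y_b$. Eq.(\ref{full}) becomes
\begin{equation}
m_\nu=\kappa\,\Sym(fB\,y^T),\qquad B_a=m_d\,\delta_{ad}+\tilde m\,y_a^* ,
\label{row}
\end{equation}
and one neutrino is massless. At one loop we also have $(m_\nu)_{dd}=0$. For
$d=\mu$ with normal ordering this is excluded, because
$m_3|U_{\mu3}|^2>m_2|U_{\mu2}|^2$. For $d=e$ with inverted ordering it is
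excluded, because $m_1|U_{e1}|^2>m_2|U_{e2}|^2$.

The two-loop term removes this obstruction. Write the measured matrix of rank
two as $m_in_in_i^T+m_jn_jn_j^T$, with $n_i,n_j$ orthonormal. It equals
${1\over2}(m_i+m_j)\,\Sym(p_-p_+^T)$, where
\begin{equation}
p_\pm={\sqrt{m_i}\,n_i\pm i\sqrt{m_j}\,n_j\over\sqrt{m_i+m_j}},\qquad
p_+^\dagger p_-={m_i-m_j\over m_i+m_j}.
\end{equation}
Choose $y=sp_+$, with $s$ a complex number. We then need $fB=P$, where
$P=(m_i+m_j)p_-/2\kappa s$. The antisymmetric matrix
$f=(PB^\dagger-B^*P^T)/|B|^2$ solves this equation provided that $B^TP=0$. That
condition fixes $s$:
\begin{equation}
\tilde m\,s^*=-m_d\,(p_-)_d\,{m_i+m_j\over m_i-m_j}.
\end{equation}
So for $\tilde m\ne0$, Eq.(\ref{row}) reproduces all the oscillation parameters
exactly, for any Majorana phase.

At the best fit of Ref.\cite{nufit}, the case $d=\mu$ with normal ordering needs
$|\tilde m||y|=57$--$132$ MeV, depending on the Majorana phase. The case $d=e$
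with inverted ordering needs $13$--$66$ MeV. For $|\tilde m|=0.29$ GeV these
correspond to $|y|=0.20$--$0.46$ and $0.05$--$0.23$. By power counting, the
omitted terms that affect the flavor structure are of relative order
$(m_\tau/v|y|)^2$, $|y|^2/16\pi^2$ or $|u|^2/16\pi^2$. The first two are a few
per mille or less at $|y|=0.2$. Charged lepton flavor violation can be
suppressed by raising the scalar masses, which leaves $\tilde m$ unchanged.

\bigskip

In conclusion, the coefficient of the two-loop term of Chang and Zee is given by
(\ref{J}), (\ref{F}) and (\ref{gamma}). At leading order in the charged lepton
masses, this term and the one-loop term exhaust the Wolfenstein mass matrix to
all orders. The resulting sum rules exclude that version for arbitrary loop
coefficients, provided the higher powers of the lepton masses obey (\ref{eta}).
In the general model we have not computed the full two-loop matrix, but we have
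computed all of it that survives for massless charged leptons. That part can
dominate, and it should be included whenever the second doublet has sizable
couplings to the right-handed electron or muon.

\end{document}
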